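\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Heavy quasiparticles in UPt$_3$ to all orders in the intra-atomic exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the quasiparticle mass in the dual model of UPt$_3$ without
expanding in the exchange coupling $M$ between itinerant and localized $5f$
electrons. The self-energy is taken to be local. For a class of lattices that
can approximate any $5f$ density of states, we obtain the exact leading term at
small crystal-field splitting $\delta$, including its prefactor. The mass grows
as $\delta^{-1/(1-\alpha)}$, where $\alpha<1$ is fixed by a phase shift. The
known $M^2/\delta$ law is its weak-coupling limit. For a mixed-valent ion the
mass stays finite as $M\to\infty$. With the published parameters and a
Lorentzian $5f$ band, the splitting is reduced from 20 to 6~meV and the mass
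enhancement is 6.3. The solution also gives a lower bound on the $c$-axis
susceptibility, which lies well above the measured value.
\end{abstract}

\maketitle

Few metals show heavy Fermi-liquid behavior as clearly as UPt$_3$. Its
specific-heat coefficient is $\gamma\simeq420$~mJ/(mol\,K$^2$), and de
Haas--van Alphen (dHvA) experiments find masses of about a hundred electron
masses \cite{exp,McMullan}. Zwicknagl, Yaresko and Fulde (ZYF) explained these
masses by a dual model \cite{ZYF}. Electrons in the $5f$ orbitals with $j=5/2$,
$j_z=\pm3/2$ form bands. Two further $5f$ electrons stay localized in a doublet
$J_z=\pm3$, which the crystal field (CEF) splits by $\delta$. Virtual
excitations across this splitting dress the band electrons. Adapting the theory
of Pr metal \cite{WhiteFulde}, ZYF found
\begin{equation}
\frac{m^*}{m_b}=1+4a^2N(0)\frac{2M^2}{\delta}
=1+\frac{(2M\rho_f)^2}{N_b\,\delta}\simeq8.3 .
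\label{old}
\end{equation}
Here $M$ is the exchange matrix element, $N(0)$ the band density of states per
cell, and $a$ the $5f$ weight per spin and U atom. Thus $N_b=N(0)/2$ is the
density of states per U atom and $\rho_f=aN(0)$ its $5f$ part per spin.

Equation (\ref{old}) is of second order in $M$. Later work solved the same
self-energy equation self-consistently \cite{selfcons} and included dispersive
CEF excitations and magnetic fields \cite{PrOs}. The mechanism remains in use
for uranium compounds \cite{Gourgout}. The underlying Ising--Kondo lattice has
been studied mainly for its magnetic order \cite{Sikkema}, and other $f^2$
lattices by slave-boson mean-field theory \cite{slave}. We know of no
evaluation of the mass to all orders in $M$. Yet the parameters of ZYF give
$(2M\rho_f)^2=1.13$, and we shall see that higher orders are further enhanced by
powers of $\ln\delta$.

Our purpose here is to sum all orders. We use the known fact that a two-level
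system in a metal suffers an orthogonality catastrophe and behaves as an Ohmic
two-state system \cite{Anderson,Leggett}. That correspondence alone does not
give a mass, because it contains an undetermined cutoff. We calculate the cutoff
from the band structure, so that the result needs no adjustable input beyond
the splitting $\delta$.

The dual model reads
\begin{equation}
H=H_{\rm band}+\sum_i\Big[Un_{i\uparrow}n_{i\downarrow}
-M\tau_i^z(n_{i\uparrow}-n_{i\downarrow})-\frac{\delta}{2}\tau_i^x\Big].
\label{H}
\end{equation}
The spin labels stand for $j_z=\pm3/2$, and $\tau^z=\pm1$ for $J_z=\pm3$. The
eigenstates of $\tau^x$ are the CEF singlets $\Gamma_3$ and $\Gamma_4$. We have
added a repulsion $U\ge0$, which is zero in Ref.~\cite{ZYF}. Energies are
counted from the Fermi level, and $k_B=\hbar=1$.

As in Eq.~(\ref{old}), we consider the paramagnetic state and a local
self-energy $\Sigma(\omega)$. Each U ion is then an impurity with a
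hybridization function $\Delta(\omega)$ \cite{DMFT}. We take $\Delta$ from the
band structure. This is exactly self-consistent for a class of lattices
constructed below. For other lattices it is an approximation, which
Eq.~(\ref{old}) also makes.

Our main result is that, for any $M>0$ and to leading order as $\delta\to0$,
\begin{equation}
\frac{m^*}{m_b}=1+\frac{\alpha}{N_b\,\delta^*},\qquad
\delta^*=\sqrt\pi\,\omega_c\,
\frac{\Gamma\big(1+\frac{\alpha}{2-2\alpha}\big)}
     {\Gamma\big(1+\frac{1}{2-2\alpha}\big)}
\left[\frac{\Gamma(1-\alpha)\,\delta}{2\omega_c}\right]^{1/(1-\alpha)} .
\label{main}
\end{equation}
The mass ratio is the Fermi-surface average. The constants $\alpha=\beta^2$ and
$\omega_c$ do not depend on $\delta$. For $U=0$ and a $5f$ level at
$\epsilon_f$, they follow from the phase-shift difference
\begin{equation}
\xi(\omega)=\frac1\pi\arg
\frac{\omega-\epsilon_f-M-\Delta(\omega)}{\omega-\epsilon_f+M-\Delta(\omega)} .
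\label{xi}
\end{equation}
Namely, $\beta=\xi(0)$ and
\begin{equation}
\alpha\ln\omega_c=\lim_{\eta\to0}\left[\alpha\ln\eta+
\int_0^\infty\!\!\int_0^\infty\frac{\xi(-x)\,\xi(y)}{(x+y+\eta)^2}\,dx\,dy\right]
-\ln{\cal G},
\label{wc}
\end{equation}
where ${\cal G}=G(1+\beta)G(1-\beta)$ and $G$ is the Barnes function. In a
metal, the numerator and denominator in Eq.~(\ref{xi}) both lie in the upper
half-plane. Hence $\alpha<1$ for every $M$.

For $M\to0$ one has $\beta\to2M\rho_f$ and $\delta^*\to\delta$, and
Eq.~(\ref{old}) is recovered. Expanding Eq.~(\ref{main}) further produces powers
of $\alpha\ln(\omega_c/\delta)$. The second-order formula therefore fails at
every $M$ once $\delta$ is small enough.

Table \ref{tab} gives the values for UPt$_3$. The numerator of Eq.~(\ref{old})
is too large by a factor 4.4 and its denominator by a factor 3.2. Its success
rests on the near cancellation of these two errors. The all-order value 6.3 may
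be compared with the ratios of dHvA mass to band mass on the main sheet
\cite{ZYF}. These are 6.5 and 6.7 for fields along $c$ and $b$, and 8.6 or 14
along $a$. Since $\delta$ is only an estimate, the closeness of the agreement
should not be overrated.

\begin{table}[h]
\caption{Mass enhancement for the parameters of Ref.~\cite{ZYF}:
$N(0)=15.5$/(eV cell), $4a^2=0.13$, $\delta=20$~meV, and itinerant $5f$ count
$n_f=0.65$. The last two rows use a Lorentzian $5f$ band and $U=0$. The first
row lists the second-order counterparts of $\alpha$ and $\delta^*$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccc}
 & $\alpha$ & $\omega_c$ (eV) & $\delta^*$ (meV) & $m^*/m_b$\\ \hline
Eq.~(\ref{old}), $M=0.19$ eV & 1.13 & -- & 20 & 8.3\\
Eq.~(\ref{main}), $M=0.19$ eV & 0.256 & 0.52 & 6.2 & 6.3\\
Eq.~(\ref{main}), $M\to\infty$ & 0.423 & 1.15 & 1.1 & 51\\
\end{tabular}
\end{ruledtabular}
\end{table}

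We now give the derivation. It is exact in the usual sense of scaling-limit
solutions of impurity models. Corrections to scaling are not calculated.

Consider first the lattice. Let the Bloch Hamiltonian for either spin be
$h_0+x_{\bf k}P$, where $h_0$ and $P\ge0$ are Hermitian matrices in orbital
space. Let $x_{\bf k}$ be distributed over the Brillouin zone with density
$1/[\pi(1+x^2)]$, and write $\hat\Sigma=\Sigma|f\rangle\langle f|$. For
${\rm Im}\,z>0$ and ${\rm Im}\,x\le0$, the imaginary part of
$z-h_0-\hat\Sigma-xP$ is at least ${\rm Im}\,z$. The inverse is therefore
analytic and bounded in the lower half of the $x$ plane. Closing the contour
there gives
\begin{equation}
\int\frac{dx}{\pi(1+x^2)}\,(z-h_0-\hat\Sigma-xP)^{-1}
=(z-h_0+iP-\hat\Sigma)^{-1}.
\label{lloyd}
\end{equation}
The $ff$ element is $g(z)=[z-\epsilon_f-\Delta(z)-\Sigma(z)]^{-1}$, with
$\Delta$ independent of $\Sigma$. This is the matrix form of a familiar property
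of the Lorentzian band \cite{DMFT}. With $h_0$ and $P$ diagonal and $|f\rangle$
a general unit vector, the $5f$ density of states is an arbitrary normalized sum
of Lorentzians. Orbitals without $5f$ weight supply any $N_b\ge2\rho_f$.

Let $\Sigma'=\partial_\omega\Sigma(0)$, and absorb $\Sigma(0)$ into the band
center. In a Fermi liquid the quasiparticle density of states of the lattice is
$N^*=N_b-2\rho_f\Sigma'$. The impurity has the specific-heat coefficient
$\pi^2N_{\rm imp}/3$, where \cite{Hewson}
\[
N_{\rm imp}=-\frac2\pi{\rm Im}\big\{g(0)[1-\Delta'(0)-\Sigma']\big\}
=-2\rho_f\Sigma'+O(\delta^0).
\]
Thus $m^*/m_b=N^*/N_b=1+N_{\rm imp}/N_b$, up to terms that stay bounded as
$\delta\to0$.

Next we solve the impurity problem. Add a bias $-h\tau^z/2$ and expand the
partition function in $\delta$. A term of order $2n$ describes flips of $\tau^z$
at imaginary times $t_1<\dots<t_{2n}$. Between flips, one spin direction sees
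the level $\epsilon_1=\epsilon_f-M$ and the other sees
$\epsilon_2=\epsilon_f+M$. Each flip interchanges them and changes the two phase
shifts by $\pm\pi\beta$. At $h=0$ the ground-state energies for $\tau^z=\pm1$
are equal by time reversal. The solution of the x-ray edge problem for widely
separated flips \cite{ND} then gives
\begin{equation}
Z\propto\sum_{\tau^z(0)}\sum_{n\ge0}\Big(\frac\delta2\Big)^{2n}
\int d^{2n}t\;e^{\frac h2\int\tau^z dt}
\prod_{i<j}\Big[\frac{\omega_c}{\pi T}\sin\pi T(t_j-t_i)\Big]^{2\alpha(-1)^{i+j}} .
\label{gas}
\end{equation}
Each spin direction contributes half of the exponent. Because
$\sum_{i<j}(-1)^{i+j}=-n$, the band structure enters through one factor
$\omega_c^{-2\alpha}$ per pair of flips. This defines $\omega_c$. The flips
become dilute as $\delta\to0$, so the long-time form determines the leading
singularity. For $\alpha<1/2$, which covers Table \ref{tab}, the integrals
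converge without a short-time cutoff.

For $U>0$, each value of $\tau^z$ defines an Anderson model in a local field.
This is a Fermi liquid with phase shifts $\pi n_1$ and $\pi n_2$, given by
Friedel's sum rule. Equation (\ref{gas}) holds again, with $\beta=n_1-n_2$
\cite{YY,AL}, and so will Eq.~(\ref{main}). Only Eqs.~(\ref{xi}) and (\ref{wc})
require $U=0$.

Equation (\ref{gas}) is the partition function of the Ohmic two-state system
\cite{Leggett}, which is a Fermi liquid for $\alpha<1$. We need two exact
results for it. First, the Bethe-ansatz solution at $T=0$ depends on a single
scale $T_0$ and has the limits \cite{Bethe}
\begin{align}
\langle\tau^z\rangle&=\frac{2}{\sqrt\pi}\,
\frac{\Gamma\big(1+\frac1{2-2\alpha}\big)}{\Gamma\big(1+\frac\alpha{2-2\alpha}\big)}
\,\frac h{T_0}\equiv\frac h{\delta^*},&& h\ll T_0,\label{low}\\
1-\langle\tau^z\rangle&=\frac{\Gamma(\frac32-\alpha)}{\sqrt\pi\,\Gamma(1-\alpha)}
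\Big(\frac{T_0}h\Big)^{2-2\alpha},&& h\gg T_0.\label{high}
\end{align}
Second, the Wilson ratio is $2/\alpha$ \cite{Wilson}. In our notation this says
$N_{\rm imp}=\alpha/\delta^*$.

To fix $T_0$ we evaluate Eq.~(\ref{gas}) at large $h$, where a single pair of
flips suffices:
\[
1-\langle\tau^z\rangle=\frac{\delta^2}{2}\int_0^\infty
\frac{t\,e^{-ht}\,dt}{(\omega_ct)^{2\alpha}}
=\frac{\delta^2\,\Gamma(2-2\alpha)}{2\,\omega_c^{2\alpha}h^{2-2\alpha}} .
\]
Comparison with Eq.~(\ref{high}), using
$\sqrt\pi\,\Gamma(2-2\alpha)=2^{1-2\alpha}\Gamma(1-\alpha)\Gamma(\frac32-\alpha)$,
gives
\[
T_0=2\omega_c\left[\frac{\Gamma(1-\alpha)\,\delta}{2\omega_c}\right]^{1/(1-\alpha)} .
\]
Inserting this into Eq.~(\ref{low}) yields Eq.~(\ref{main}). As a check, at
$\alpha=1/2$ Eq.~(\ref{gas}) describes a free resonant level of half-width
$\pi\delta^2/(4\omega_c)$. Its density of states $4\omega_c/(\pi^2\delta^2)$
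equals $\alpha/\delta^*$.

It remains to derive Eq.~(\ref{wc}). Take one spin direction and a finite bath,
with level spacing $d$ at the Fermi energy. Let $H_1$ and $H_2$ be the
Hamiltonians with the levels $\epsilon_1$ and $\epsilon_2$. Let $\Phi_{1,2}$ be
their $N$-particle ground states, with energies $E_{1,2}$. The finite-size form
of the factor $(\omega_ct)^{-\alpha}$ is \cite{AL}
\[
\langle\Phi_1|e^{-t(H_2-E_2)}|\Phi_1\rangle
=\left[\frac{d}{\omega_c(1-e^{-td})}\right]^{\alpha}.
\]
Letting $t\to\infty$ gives
$|\langle\Phi_1|\Phi_2\rangle|^2=(d/\omega_c)^\alpha$.

This overlap can also be calculated directly. The one-particle Hamiltonians
differ by the rank-one term $2M|f\rangle\langle f|$. In terms of their
eigenvalues $e_j$ and $e_j'$, Cauchy's determinant formula gives \cite{Ohtaka}
\begin{equation}
|\langle\Phi_1|\Phi_2\rangle|^2=\prod_{j\le N<k}
\frac{(e_k'-e_j)(e_k-e_j')}{(e_k-e_j)(e_k'-e_j')} .
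\label{prod}
\end{equation}
The shift $e_j'-e_j$ is $\xi(e_j)$ times the local spacing. We divide the product
at $k-j=K$, taking $K\to\infty$ and $\eta=Kd\to0$.

There are $n$ pairs with $k-j=n\le K$, and each contributes $1-\beta^2/n^2$. The
product representation
${\cal G}=e^{-(1+\gamma_E)\alpha}\prod_{n\ge1}(1-\alpha/n^2)^ne^{\alpha/n}$,
where $\gamma_E$ is Euler's constant, shows that
\[
\sum_{n\le K}n\ln(1-\alpha/n^2)=\ln{\cal G}+\alpha-\alpha\ln(\eta/d)+o(1).
\]
The factor ${\cal G}$ is the one known from Toeplitz determinants with a jump
\cite{FH}. The variation of $\xi$ and of the spacing within this window causes
an error $O(\eta)$.

For $k-j>K$ we expand the logarithm of each factor to lowest order. With a total
error $O(1/K)$, these pairs contribute
\[
-\iint_{x,y>0,\;x+y>\eta}\frac{\xi(-x)\xi(y)}{(x+y)^2}\,dx\,dy .
\]
Since $\int_0^L\nu\,d\nu/(\nu+\eta)^2\to\ln(L/\eta)-1$, the double integral here
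exceeds the one in Eq.~(\ref{wc}) by $\alpha$. Adding the two parts and equating
the sum to $\alpha\ln(d/\omega_c)$ gives Eq.~(\ref{wc}).

We now specialize to a single Lorentzian, $\Delta=-iw$. Write
$\epsilon_i+iw=r_ie^{i\pi n_i}$, so that $n_1$ and $n_2$ are the occupancies of
the two levels and $r_i=w/\sin\pi n_i$. Then $\beta=n_1-n_2$, and $n_f=n_1+n_2$
for $\delta\to0$. Following ZYF, we place the band center so that $n_f$ keeps
its band-structure value. Friedel's sum rule gives
$\rho_f=\sin^2(\pi n_f/2)/(\pi w)$, which fixes $w$. The condition
$\cot\pi n_2-\cot\pi n_1=2M/w$ is solved by
\begin{equation}
\pi\beta=\phi-\arcsin(\sin\phi\,\cos\pi n_f),\qquad\tan\phi=M/w .
\label{beta}
\end{equation}

The double integral in Eq.~(\ref{wc}) can be reduced to a single one. We have
$\pi\xi(\omega)=\arg(\epsilon_1-\omega+iw)-\arg(\epsilon_2-\omega+iw)$. For
$0<{\rm Re}\,s<1$,
\[
\int_0^\infty\arg(re^{i\theta}+x)\,x^{s-1}dx=\frac{\pi r^s\sin\theta s}{s\sin\pi s}.
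\]
The Mellin transforms of $\xi(-x)$ and $\xi(y)$ are therefore
\begin{align*}
X(s)&=\frac{r_1^s\sin\pi n_1s-r_2^s\sin\pi n_2s}{s\sin\pi s},\\
Y(s)&=\frac{r_2^s\sin\pi(1-n_2)s-r_1^s\sin\pi(1-n_1)s}{s\sin\pi s}.
\end{align*}
We compare the two functions with steps of height $\beta$ on $(0,x_0)$ and
$(0,y_0)$, whose transforms are $\beta x_0^s/s$ and $\beta y_0^s/s$. The
differences of the transforms vanish at $s=0$ if
\[
\beta\ln x_0=n_1\ln r_1-n_2\ln r_2,\qquad
\beta\ln y_0=(1-n_2)\ln r_2-(1-n_1)\ln r_1 .
\]
Put $R=\sqrt{x_0y_0}$ and $\lambda=\ln(y_0/x_0)$. For the steps, the limit in
Eq.~(\ref{wc}) equals $\alpha\ln[R/(2\cosh\frac\lambda2)]$.

The remainder converges at $\eta=0$. In the variables $\ln x$ and $\ln y$ its
kernel is a convolution, with Fourier transform $\pi k/\sinh\pi k$. By
Parseval's theorem the remainder is
\[
\int_0^\infty dk\,\frac{W(\pi k)-\alpha\cos k\lambda}{k\sinh\pi k},\qquad
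W(\pi k)=k^2\,{\rm Re}[X(-ik)Y(ik)] .
\]
Our choice of $x_0$ and $y_0$ ensures that the pole at $k=0$ does not
contribute. The dependence on $\lambda$ cancels, because
$\int_0^\infty dk\,(1-\cos k\lambda)/(k\sinh\pi k)=\ln\cosh\frac\lambda2$. We
obtain
\begin{equation}
\alpha\ln\frac{2\omega_c}{R}=\int_0^\infty\frac{W(u)-\alpha}{u\sinh u}\,du-\ln{\cal G},
\qquad W(u)=\frac{A\cos(u\ell/\pi)-B}{\sinh^2u}.
\label{lor}
\end{equation}
Here $\ell=\ln(r_2/r_1)$, $p=1-n_f$, and
\[
A=\cosh u\cosh\beta u-\cosh pu,\qquad B=\cosh u-\cosh pu\cosh\beta u .
\]

For UPt$_3$ we have $\rho_f=2.79$/eV and $w=82.8$~meV. With $M=0.19$~eV,
Eq.~(\ref{beta}) gives $\beta=0.506$. It follows that $n_1=0.578$, $n_2=0.072$,
$\ell=1.463$ and $R=0.294$~eV. At $u=0,1,\dots,5$ the integrand in
Eq.~(\ref{lor}) equals $-0.0695$, $-0.0528$, $-0.0254$, $-0.0093$, $-0.0029$ and
$-0.0009$. It is even and analytic for $|{\rm Im}\,u|<\pi$, so the trapezoidal
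rule with unit step is adequate, and it gives $-0.126$. The series
$\ln{\cal G}=-(1+\gamma_E)\alpha-\sum_{k\ge2}\zeta(2k-1)\alpha^k/k$ gives
$-0.450$. Hence $\omega_c=0.52$~eV, and the second row of Table \ref{tab}
follows. The ratio $\delta^*/w=0.07$ is small, as the scaling limit requires.
Note that $\omega_c$ exceeds $6w$. Guessing $\omega_c=w$ would have halved the
enhancement.

The limit $M\to\infty$ at fixed $n_f<1$ is of separate interest. The minority
level is then empty, so any fixed $U$ drops out. Only the $f^2$ states
$J_z=\pm3$ and the $f^3$ states $J_z=\pm9/2$ remain. We have $\beta\to n_f$ and
$\ell\to\infty$, with $\alpha\ln(R/r_1)\to n_f\ell/2$ and
$B\to\sinh n_fu\,\sinh pu$. In Eq.~(\ref{lor}) we split $A/\sinh^2u$ into its
value $n_f$ at $u=0$ and a remainder. The remainder drops out by the
Riemann--Lebesgue lemma. The term $n_f[\cos(u\ell/\pi)-1]$ integrates to
$-n_f\ln\cosh\frac\ell2$ and cancels the growth of $R$. This leaves
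\begin{equation}
n_f^2\ln\frac{\omega_c}{r_1}=n_fp\ln2+\int_0^\infty\frac{du}{u\sinh u}
\left[n_fp-\frac{\sinh n_fu\,\sinh pu}{\sinh^2u}\right]-\ln{\cal G}.
\label{hund}
\end{equation}
The mass thus tends to a finite limit, whereas Eq.~(\ref{old}) diverges.

For $n_f=0.65$ the three terms on the right are $0.158$, $0.095$ and $0.812$,
and $r_1=92.9$~meV. This gives the last row of Table \ref{tab}. For $n_f\to0$
the right-hand side is $n_f+O(n_f^2)$. The squared overlap (\ref{prod}) is then
$1-n_f$ to first order. This is the probability that the level is empty, as it
must be.

The Lorentzian case also allows an independent check of the relation between
$m^*$ and $\delta^*$. Lowering the spin-up level by $v$ produces a bias
$h=\beta v$. It changes $n_\uparrow$ and $n_\downarrow$ by
$\pm\beta\langle\tau^z\rangle/2$. The singular parts of the susceptibilities are
therefore
$\chi_{\uparrow\uparrow}=-\chi_{\uparrow\downarrow}=\alpha/(2\delta^*)$. The
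number of electrons of each spin is conserved, so the Ward identity
$\rho_f(1-\Sigma')=\chi_{\uparrow\uparrow}$ applies \cite{Hewson}. It reproduces
$-2\rho_f\Sigma'=\alpha/\delta^*$. The companion relation
${\rm Im}\,\Sigma=-\pi\chi_{\uparrow\downarrow}^2(\omega^2+\pi^2T^2)/(2\rho_f)$
gives the damping
\begin{equation}
{\rm Im}\,\Sigma(\omega)=-\frac{\pi}{8\rho_f}\Big(\frac{\alpha}{\delta^*}\Big)^2
(\omega^2+\pi^2T^2).
\end{equation}
The second-order self-energy behind Eq.~(\ref{old}) has no such term, although
UPt$_3$ shows a large $T^2$ resistivity.

The same argument leads to a test of the model. A field $B_c$ along the $c$ axis
gives a bias $2\mu B_c$, where $\pm\mu$ is the moment for $\tau^z=\pm1$. Since
$\Delta$ does not respond, the susceptibility of the lattice is
$\chi_c=2\mu^2/\delta^*$ per U atom. Moreover, $\beta=n_1-n_2\le n_f$. In the
scaling regime, and for all $M$ and $U$,
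\begin{equation}
\chi_c=\frac{2\mu^2}{\alpha}(N^*-N_b)\ge\frac{2\mu^2}{n_f^2}(N^*-N_b).
\label{bound}
\end{equation}
The itinerant moment is parallel to the localized one. With the Land\'e factor
0.63 of Ref.~\cite{ZYF}, we thus have $\mu\ge1.89\mu_B$. The measured $\gamma$
corresponds to $N^*=178$/eV, while $N_b=7.75$/eV. Equation (\ref{bound}) then
requires $\chi_c\ge1.1\times10^{-6}$~m$^3$/mol. The measured value is about
$5\times10^{-8}$~m$^3$/mol \cite{McMullan}. Even the smaller enhancement 6.3
implies a $\chi_c$ nine times too large. Within this solution, no choice of $M$,
$U$ and small $\delta$ fits both quantities. If the two singlets cause the heavy
mass, intersite correlations omitted here must strongly suppress their uniform
response.

Let us finally state what remains open. On a lattice outside the class
(\ref{lloyd}), $\Delta$ acquires structure on the scale $\delta^*$. One result
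survives there for $U=0$. The grand potential is stationary with respect to
$\Delta$ \cite{DMFT}, so its $\delta^2$ term may be evaluated with the
self-consistent $\Delta$ of $\delta=0$. If that solution is metallic and
$\alpha<1/2$, the $n=1$ term of Eq.~(\ref{gas}) gives, at low $T$,
\[
\Omega^{(2)}=-\frac{\delta^2}{8T}\Big(\frac{\pi T}{\omega_c}\Big)^{2\alpha}
\frac{\Gamma(\frac12-\alpha)}{\sqrt\pi\,\Gamma(1-\alpha)} ,
\]
with $\alpha$ and $\omega_c$ from Eqs.~(\ref{xi}) and (\ref{wc}). This becomes
comparable to $T$ at $T\propto\delta^{1/(1-\alpha)}$. We expect the mass to
follow the same scale, but have not derived it for such lattices. Like ZYF, we
have also omitted the higher $f^2$ levels. Nor does our calculation change their
Fermi surface, which lacks a sheet supported by later dHvA data \cite{McMullan}.

In summary, the mass enhancement by a split non-Kramers doublet can be summed to
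all orders in the exchange. The squared coupling of the perturbative theory is
replaced by a bounded squared phase shift, and the CEF splitting by a smaller
scale that can be calculated. Equations (\ref{main})--(\ref{wc}) need only $M$,
$\delta$ and the band densities of states. They can therefore be applied to
other compounds described by the dual model.

\end{document}
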